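\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defi}[1]{\textit{#1}}
\newcommand{\Dyck}{\mathscr{D}}
\newcommand{\Gr}{\mathscr{G}}
\newcommand{\Int}{\mathscr{I}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\Con}{\mathscr{C}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Des}{\operatorname{Desc}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\lab}{\operatorname{lab}}

\title{Refined counting of intervals\\ in the dexter and greedy orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

This article refines the enumeration of intervals in the dexter order
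on Dyck paths, and in all the greedy $m$-Tamari orders, by means of a
single decomposition of intervals.

Here is the history of the question. Chapoton \cite{Cha20} introduced
the dexter order $\Dyck_n$ and proved, by solving a catalytic equation,
that for $n\geq 1$ it has
\begin{equation}\label{tutte}
  3\,\frac{2^{n-1}(2n)!}{n!\,(n+2)!}
\end{equation}
intervals. The same number counts the rooted bipartite planar maps with
$n$ edges \cite{Tut63}, and also the modern intervals of the Tamari
lattice \cite{Rog18}. Chapoton conjectured that the second coincidence
holds one path at a time: for an explicit bijection $\kappa$, there
should be as many dexter intervals with minimum $w$ as modern intervals
with minimum $\kappa(w)$.

Later, Bousquet-M\'elou and Chapoton \cite{BMC24} studied the greedy
$m$-Tamari orders of Dermenjian \cite{Der23}, expecting the case $m=1$
to be the opposite of the dexter order. They extended \eqref{tutte} by
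showing that greedy intervals are equinumerous with planar
$(m+1)$-constellations. Their proof guesses and checks the solution of
a functional equation. Their Conjecture 6.1 predicts that the ascents
of the upper path are distributed as the white faces of the
constellation. Biane and Fang \cite{BF26} recently proved this for
$m=1$, and left the case $m\geq 2$ open.

We prove the conjecture of Bousquet-M\'elou and Chapoton for every $m$,
in a stronger form that also records the vertices of each colour. We
also prove the conjecture of Chapoton.

\smallskip

The article is arranged as follows. Section \ref{sec_order} defines the
greedy order on plane forests with arbitrary arities and gives a
numerical criterion for comparison. It also proves the expected
anti-isomorphism with the dexter order.

Section \ref{sec_dec} contains the key step. Every interval of forests
with $k+1$ trees comes in exactly one way from an interval of forests
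with $k$ trees, by one of two insertions. Section \ref{sec_con} gives
the parallel statement for constellations. The latter is Fang's
decomposition \cite[Chap.~4]{Fan16}, for which we include a short proof
in the form that we need.

Section \ref{sec_count} combines the two into the first main result, a
recursive bijection between greedy $m$-Tamari intervals and
$(m+1)$-constellations that sends ascents to faces (Theorem
\ref{main1}). This gives a product formula for every $m$ and every
distribution of ascents. Read inside the dexter order (Theorem
\ref{main_dexter}), the formula returns \eqref{tutte} when one takes
$m=1$ and sums over all distributions. The colours are then added by an
argument on generating series (Theorem \ref{main_col}).

Section \ref{sec_modern} proves the second main result, the conjecture
on $\kappa$, again by a recursive bijection (Theorem \ref{main2}).
Section \ref{sec_trees} is an appendix with standard facts on binary
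trees.

Some ideas are borrowed from the works above. Matching a decomposition
of intervals with a decomposition of maps is the strategy of
\cite{BF26}, and the first of our two insertions is analogous to their
insertion of a leaf. That article also proposes a more general
conjecture related to Fang's decomposition. Our proof follows this
decomposition stage by stage, but we make no claim about that
conjecture as it is formulated there. Lemma \ref{schemes} is a version,
for arbitrary arities, of the decomposition used in \cite{BMC24}.

\section{Forests and the greedy order}
\label{sec_order}

We use words in the letters $0$ and $u_a$ for $a\geq 1$. The
\defi{height} of a word is additive, with $\hgt(0)=-1$ and
$\hgt(u_a)=a-1$. Occurrences of $0$ are called \defi{leaves}. An
occurrence of $u_a$ is a \defi{node} of \defi{arity} $a$. Nodes are
numbered $1,2,\dots$ from left to right.

A \defi{tree} is a word of height $-1$ whose proper prefixes have
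nonnegative height. Equivalently, it is either $0$ or a word
$u_aT_1\cdots T_a$ whose factors $T_1,\dots,T_a$ are trees. This is the
usual prefix code for plane trees. A \defi{$k$-forest} is a
concatenation of $k\geq 0$ trees, and has height $-k$.

We use freely the following standard facts. Every tree ends with $0$.
Every word of negative height has a unique prefix that is a tree. A
word is a forest if and only if each of its nodes is the first letter
of a factor that is a tree. Two such factors are nested or disjoint.

In a forest $v$, let $T_i(v)$ be the tree starting at node $i$, and let
$\Des_v(i)$ be its set of nodes, including $i$. When node $j$ is
immediately preceded by a leaf, the \defi{greedy move} at $j$ is the
replacement
\[
  0\,T_j(v)\ \longrightarrow\ T_j(v)\,0 .
\]
It exchanges two disjoint subtrees, so it turns a $k$-forest into a
$k$-forest. As leaves only move to the right, these moves generate a
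partial order, the \defi{greedy order} $\preceq$. An \defi{interval} is
a pair $(v,w)$ of forests with $v\preceq w$.

An \defi{$m$-Dyck path} of size $n$ is a word $P$ with $n$ letters
$u_{m+1}$ and $mn$ letters $0$ such that $P0$ is a tree. Through
$P\mapsto P0$, these paths form a poset $\Gr_{m,n}$. The tree starting
at a node of $P0$ is the longest $m$-Dyck factor starting there,
followed by one $0$. A move therefore exchanges the down step of a
valley with the longest $m$-Dyck factor after it. So $\Gr_{m,n}$ is the
greedy $m$-Tamari poset of \cite{Der23,BMC24}. For $m=1$ we write $1$
instead of $u_2$ and speak of Dyck paths.

An \defi{ascent} of a word $w$ is a maximal non-empty factor made of
nodes. It is \defi{inner} if it is preceded by $0$. We write $r(w)$ for
the length of the longest prefix of $w$ made of nodes, which may be
zero.

\subsection{A criterion for comparison}

Two words are \defi{similar} if they have the same number of leaves and
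become equal when the leaves are erased. Let $e_i(v)$ be the number of
leaves before node $i$ in $v$. For a pair $(v,w)$ of similar words,
define
\begin{itemize}
\item the \defi{shift} $\delta_i=e_i(v)-e_i(w)$ of node $i$;
\item its \defi{range} $R_i$, the factor of $v$ that starts at node $i$
  and stops just before the first node $j>i$ with $\delta_j<\delta_i$,
  or at the end of $v$ if there is no such node;
\item its \defi{slack} $s_i=-\hgt(R_i)$.
\end{itemize}

\begin{proposition}\label{crit}
  For similar words $v$ and $w$, the following are equivalent:
  \begin{itemize}
  \item[(a)] $(v,w)$ is an interval;
  \item[(b)] $v$ is a forest, and $\delta_j\geq\delta_i\geq 0$ whenever
    $j\in\Des_v(i)$;
  \item[(c)] $\delta_i\geq 0$ and $s_i\geq 1$ for every node $i$.
  \end{itemize}
  When they hold, every range $R_i$ is an $s_i$-forest.
\end{proposition}

\begin{proof}
  Consider a move $v\to v'$ at $j$. It lowers $e_l$ by $1$ for
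  $l\in\Des_v(j)$ and fixes the other $e_l$. For $i\geq j$ one has
  $\Des_{v'}(i)=\Des_v(i)$. For $i<j$, the tree $T_i(v)$ ends before
  the moved leaf, or ends with this leaf, or contains $0\,T_j(v)$. It
  gains the nodes of $T_j(v)$ in the second case and keeps the same
  nodes in the other two. Hence $\Des_v(i)\subseteq\Des_{v'}(i)$ for
  all $i$.

  We prove that (a) implies (b) by induction on the number of moves. If
  $v\to v'\preceq w$, the shift function of $(v,w)$ is that of $(v',w)$
  plus the indicator function of $\Des_v(j)$. Both terms satisfy the
  inequalities of (b) for $v$.

  We prove that (b) implies (a) by induction on the sum of the shifts.
  If it is zero, then $v=w$. Otherwise, as in the canonical chains of
  \cite{BF26}, take the first node $j$ with $\delta_j>0$. It is
  immediately preceded by a leaf in $v$. This is clear if $j=1$, and
  otherwise follows from
  $e_j(v)>e_j(w)\geq e_{j-1}(w)=e_{j-1}(v)$. Let $v\to v'$ be the move
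  at $j$. The shifts $\delta'$ of $(v',w)$ are obtained by subtracting
  $1$ on $\Des_v(j)$, so they are nonnegative by (b). For $i<j$ one has
  $\delta'_i=0$. For $i\geq j$, the set $\Des_{v'}(i)=\Des_v(i)$ is
  contained in $\Des_v(j)$ or disjoint from it. Thus $(v',w)$ satisfies
  (b), and $v'\preceq w$.

  Assume (b), and let $l$ be a node of $R_i$. All nodes of $T_l(v)$
  have shift at least $\delta_l\geq\delta_i$, so $T_l(v)$ lies inside
  $R_i$. Therefore $R_i$ is a non-empty forest. This gives (c) and the
  last assertion.

  Assume (c). Every range has negative height, hence begins with a
  tree. So $v$ is a forest and $T_i(v)$ is a prefix of $R_i$, which
  gives (b).
\end{proof}

Let $\Int_k$ be the set of intervals of $k$-forests. The set $\Int_0$
only contains the pair of empty words. Put
$\XX=\Int_1\setminus\{(0,0)\}$. In an element of $\XX$, both words
start with a node and $\delta_1=0$. By (b), there is therefore a
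bijection
\begin{equation}\label{root}
  \bigsqcup_{a\geq 1}\Int_a\longrightarrow\XX,\qquad
  (v,w)\in\Int_a\ \longmapsto\ (u_av,\,u_aw).
\end{equation}

\subsection{Relation to the dexter order}

A \defi{subpath} of a Dyck path is a factor $1A0$ where $A$ is a Dyck
path. The \defi{dexter order} $\leq$ on the set $\Dyck_n$ of Dyck paths
of size $n$ is generated by the moves $0^kx\to x0^k$, where $k\geq 1$
and $x$ is a subpath that is not followed by $0$ \cite[\S 1]{Cha20}.

Define an involution $\theta$ of $\Dyck_n$ by
$\theta(\varnothing)=\varnothing$ and
\[
  \theta(A\,1B0)=\theta(B)\,1\,\theta(A)\,0
\]
for Dyck paths $A$ and $B$. Under the bijection $\sigma$ of
\S\ref{sec_trees}, it is the mirror symmetry of binary trees. The next
statement was expected in \cite{BMC24}.

\begin{proposition}\label{anti}
  One has $w\leq w'$ in $\Dyck_n$ if and only if
  $\theta(w')\preceq\theta(w)$ in $\Gr_{1,n}$.
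\end{proposition}

\begin{proof}
  We translate both kinds of moves by property (T1) of
  \S\ref{sec_trees}, using the same letter for a path and for its
  binary tree.

  In a dexter move with $x=1A0$, the longest Dyck factor ending just
  before $x$ ends with $0^k$. It is therefore uniquely of the form
  $C_k1\cdots C_11B0^k$, with Dyck paths $B,C_1,\dots,C_k$. The dexter
  moves are thus exactly the replacements
  \[
    \bigl((C_k,(\dots,(C_1,B)\dots)),\,A\bigr)\ \longrightarrow\
    (C_k,(\dots,(C_1,(B,A))\dots)),\qquad k\geq 1,
  \]
  at a vertex that is not a right child.

  A greedy move replaces $A\,1B0\,C$ by $A\,1BC0$. Here $A$ and
  $C=1C_10\cdots 1C_k0$ are the longest Dyck factors before and after
  the subpath $1B0$, and $k\geq 1$. The greedy moves are thus exactly
  the replacements
  \[
    ((\dots((A,B),C_1),\dots),C_k)\ \longrightarrow\
    \bigl(A,\,((\dots(B,C_1),\dots),C_k)\bigr),\qquad k\geq 1,
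  \]
  at a vertex that is not a left child. The mirror image of the first
  rule is the second rule read backwards.
\end{proof}

Cut a Dyck path $w$ in the middle of each of its factors $11$. We call
the resulting words the \defi{pieces} of $w$. The size of a piece is
its number of letters $1$.

\begin{lemma}\label{pieces}
  The sizes of the pieces of $w$, read from right to left, are the
  lengths of the ascents of $\theta(w)$.
\end{lemma}

\begin{proof}
  By (T2), the letters $1$ of ranks $i$ and $i+1$ are adjacent in $w$
  exactly when vertex $i+1$ of $\sigma(w)$ has a trivial left subtree.
  This says that vertex $n-i$ of the mirror tree has a trivial right
  subtree. By (T2) again, it means that the letters $1$ of ranks $n-i$
  and $n-i+1$ are not adjacent in $\theta(w)$.
\end{proof}

\section{Two insertions on intervals}
\label{sec_dec}

Let $I=(v,w)\in\Int_k$ have $n$ nodes, and put $r=r(I)=r(w)$. We define
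two kinds of pairs of similar words.
\begin{itemize}
\item For $0\leq h\leq r$, the pair $\alpha_h(I)$ is obtained by
  inserting a leaf immediately after node $h$ in both $v$ and $w$ (at
  the beginning if $h=0$).
\item For $J=(p,q)\in\XX$, the pair $\beta(I,J)$ is obtained by
  inserting $p$ in $v$ immediately \emph{before node $r+1$} (at the end
  if $r=n$), and $q$ in $w$ immediately \emph{after node $r$} (at the
  beginning if $r=0$).
\end{itemize}
For example, with $u=u_2$ and $J=(u00,u00)$, the three elements of
$\Int_2$ whose only node is $u$ are
\[
  \alpha_0(J)=(0u00,0u00),\quad \alpha_1(J)=(u000,u000),\quad
  \beta((0,0),J)=(0u00,u000).
\]

Since $e_i(w)=0$ for $i\leq r$, every interval satisfies
\begin{equation}\label{mono}
  \delta_i=e_i(v)\ \text{ for } i\leq r,\qquad\text{hence}\qquad
  \delta_1\leq\dots\leq\delta_r .
\end{equation}
In particular, the range of a node $i\leq r$ contains all the letters
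of $v$ from node $i$ up to node $r+1$ excluded, or up to the end if
$r=n$.

Let us call a node \defi{tight} if its slack is $1$.

\begin{lemma}\label{lem_alpha}
  The pair $\alpha_h(I)$ belongs to $\Int_{k+1}$. One has
  $r(\alpha_h(I))=h$, and none of the nodes $1,\dots,h$ is tight.
\end{lemma}

\begin{proof}
  No shift is changed. By \eqref{mono}, the new leaf enters the range
  of each node $i\leq h$, whose slack thus increases by $1$. The other
  ranges are unchanged. Condition (c) of Proposition \ref{crit}
  therefore holds, and the height has decreased by $1$. The value of
  $r$ is clear.
\end{proof}

\begin{lemma}\label{lem_beta}
  The pair $\beta(I,J)$ belongs to $\Int_{k+1}$, and
  $r(\beta(I,J))=r+r(J)\geq r+1$. Its first tight node is $r+1$, and
  the range of this node is the inserted factor $p$.
\end{lemma}

\begin{proof}
  Let $D$ be the number of leaves of $v$ before the insertion point.
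  The nodes coming from $I$ keep their shifts. The shifts of the nodes
  coming from $J$ increase by $D$.

  By \eqref{mono}, the nodes $1,\dots,r$ have shift at most $D$. Their
  ranges therefore gain exactly the factor $p$, and their slacks
  increase by $1$. If $r<n$, node $r+1$ of $I$ has shift
  $D-e_{r+1}(w)<D$. So in all cases the nodes coming from $J$ keep the
  ranges that they had in $J$. For the first of them, whose shift in
  $J$ is $0$, this range is the whole tree $p$. The ranges of the nodes
  after $p$ are unchanged.

  Condition (c) thus holds, and the height has decreased by $1$. The
  value of $r$ follows because $q$ starts with a node and contains a
  leaf.
\end{proof}

\begin{theorem}\label{decomp}
  For every $k\geq 0$, the maps $\alpha$ and $\beta$ define a bijection
  \[
    \{(I,h): I\in\Int_k,\ 0\leq h\leq r(I)\}\ \sqcup\ (\Int_k\times\XX)
    \ \longrightarrow\ \Int_{k+1}.
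  \]
  The inner ascents of the upper word of $\alpha_h(I)$ are those of
  $I$, with one more of length $r(I)-h$ if $h<r(I)$. The inner ascents
  of the upper word of $\beta(I,J)$ are those of $I$ and those of $J$.
\end{theorem}

\begin{proof}
  The statements on ascents are read on the definitions.

  By the two lemmas, an image $I'$ has a tight node among its first
  $r(I')$ nodes exactly when it comes from $\beta$. From
  $\alpha_h(I)$ one reads $h$, and then $I$. From $\beta(I,J)$ one reads
  the first tight node and its range $p$. Then $q$ is the factor of the
  upper word that starts at this node and has the length of $p$. This
  proves injectivity.

  Now let $I'=(v',w')\in\Int_{k+1}$ and $h=r(w')$.

  (A) Suppose that none of the nodes $1,\dots,h$ is tight. We claim
  that both words have a leaf immediately after node $h$ (at the
  beginning if $h=0$). This is true for $w'$, which contains a leaf. If
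  $h=0$, it follows for $v'$ because shifts are nonnegative. If
  $h\geq 1$, node $h$ is not the last letter of $v'$. Were it
  immediately followed by node $h+1$, one would have
  $h+1\in\Des_{v'}(h)$ and
  $\delta_{h+1}=\delta_h-e_{h+1}(w')<\delta_h$, against (b).

  Delete these two leaves. No shift changes. By \eqref{mono} the slacks
  of the nodes $1,\dots,h$ decrease by $1$, and the others are
  unchanged. By (c), the result is some $I\in\Int_k$. One has
  $r(I)\geq h$ and $I'=\alpha_h(I)$.

  (B) Otherwise, let $i\leq h$ be the first tight node. Its range $p$
  is a tree, by Proposition \ref{crit}. Let $N$ be the number of leaves
  of $p$, and put $D=\delta_i=e_i(v')$. Since $p$ ends with a leaf,
  every node $l$ of $p$ satisfies
  \[
    e_l(w')=e_l(v')-\delta_l\leq e_l(v')-D<N .
  \]
  Either $p$ is a suffix of $v'$, or it is immediately followed by a
  node $j$ with $\delta_j<D$. In the second case,
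  \begin{equation}\label{after}
    e_j(w')=D+N-\delta_j>N .
  \end{equation}
  As $e_i(w')=0$, the factor $q$ of $w'$ that runs from node $i$ to the
  $N$-th leaf is therefore similar to $p$. In the pair $J=(p,q)$, the
  nodes have the same ranges as in $I'$, and shifts
  $\delta_l-D\geq 0$. So $J\in\XX$.

  Delete $p$ from $v'$ and $q$ from $w'$, and call the result $I$. The
  remaining nodes keep their shifts. By \eqref{mono}, the range of each
  node $l<i$ loses exactly the factor $p$. Its slack was at least $2$
  and decreases by $1$. The later ranges are unchanged. Hence
  $I\in\Int_k$. Moreover $r(I)=i-1$: this follows from \eqref{after} if
  $j$ exists, and otherwise $I$ has only $i-1$ nodes. The factors $p$
  and $q$ were thus at the positions prescribed by $\beta$, and
  $I'=\beta(I,J)$.
\end{proof}

Give an interval $(v,w)$ the weight $x^{r(w)}$, times $t_a$ for each
node of arity $a$, times $y_j$ for each inner ascent of $w$ of length
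$j$. Let $F_k$ and $X$ be the generating series of $\Int_k$ and $\XX$.
Let $\Omega$ be the operator, linear over all variables other than $x$,
defined by
\[
  \Omega(x^r)=\sum_{j=1}^{r}y_j\,x^{r-j}.
\]

\begin{proposition}\label{equation}
  One has $F_k=(1+\Omega+X)^k(1)$ for all $k\geq 0$, where $X$ acts by
  multiplication. The series $X$ is the unique power series in the
  variables $t_a$ such that
  \begin{equation}\label{eqX}
    X=x\sum_{a\geq 1}t_a\,(1+\Omega+X)^a(1).
  \end{equation}
\end{proposition}

\begin{proof}
  Theorem \ref{decomp} gives $F_{k+1}=(1+\Omega+X)F_k$, and
  \eqref{root} gives $X=x\sum_a t_aF_a$. The equation determines $X$ by
  induction on the total degree in the $t_a$.
\end{proof}

\section{The same insertions on constellations}
\label{sec_con}

Fix $m\geq 1$ and put $M=m+1$. For permutations $\pi_1,\dots,\pi_M$ of
a set with $n\geq 1$ elements, let $\varphi=\pi_1\cdots\pi_M$, composed
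from right to left, and
\[
  \chi=\cyc(\pi_1)+\dots+\cyc(\pi_M)+\cyc(\varphi)-mn,
\]
where $\cyc$ counts cycles. The number $\chi$ is additive over the
orbits of the group generated by the $\pi_k$. When there is a single
orbit, one has $\chi\leq 2$ by the Riemann--Hurwitz formula.

A (rooted planar) \defi{$M$-constellation} of size $n$ is such a tuple
with a single orbit and $\chi=2$, together with a root element $\rho$,
considered up to relabelling. By transitivity it has no non-trivial
automorphism. Its \defi{faces} are the cycles of $\varphi$. The face
containing $\rho$ is the \defi{root face} and the others are
\defi{inner}. The cycles of $\pi_k$ are the \defi{vertices of colour
$k$}. In the equivalent description by planar maps
\cite{BMS00,LZ04}, the $n$ elements are the black polygons, and a face
of length $i$ is a white face of degree $Mi$.

Let $\Con$ be the set of all $M$-constellations. For $0\leq k\leq M$,
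let $\Con_k$ be the subset where $\rho$ is fixed by
$\pi_{k+1},\dots,\pi_M$. Thus $\Con_M=\Con$, and $\Con_0$ only contains
the constellation of size $1$. Let $r(C)$ be the length of the root
face of $C$, minus $1$.

\begin{proposition}\label{decomp_con}
  For $0\leq k<M$, there is a bijection
  \[
    \{(C,h): C\in\Con_k,\ 0\leq h\leq r(C)\}\ \sqcup\ (\Con_k\times\Con)
    \ \longrightarrow\ \Con_{k+1},
  \]
  written $\alpha_h(C)$ and $\beta(C,C')$, with the following
  properties.
  \begin{itemize}
  \item[(i)] $\alpha_h(C)$ has the size of $C$, and $r(\alpha_h(C))=h$.
    Its inner faces are those of $C$, with one more of length $r(C)-h$
    if $h<r(C)$.
  \item[(ii)] The size of $\beta(C,C')$ is the sum of the sizes, and
    $r(\beta(C,C'))=r(C)+r(C')+1$. Its inner faces are those of $C$ and
    those of $C'$.
  \item[(iii)] One has $\alpha_{r(C)}(C)=C$. In all other cases, the
    vertex $\{\rho\}$ of colour $k+1$ is merged with another vertex of
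    that colour, and the remaining vertices are unchanged.
  \end{itemize}
\end{proposition}

\begin{proof}
  The rule $\alpha_{r(C)}(C)=C$ accounts for the subset $\Con_k$ of
  $\Con_{k+1}$.

  Take any tuple, possibly with several orbits, in which $\rho$ is
  fixed by $\pi_{k+1},\dots,\pi_M$, and an element $z\neq\rho$. Put
  $\tau=\pi_{k+2}\cdots\pi_M$. \emph{Gluing at $z$} means multiplying
  $\pi_{k+1}$ on the right by the transposition $(\rho\ \tau(z))$. This
  inserts $\rho$ just after $\tau(z)$ in its cycle. Every tuple in which
  $\rho$ is fixed by $\pi_{k+2},\dots,\pi_M$ but not by $\pi_{k+1}$ is
  thus obtained by exactly one gluing.

  Gluing lowers $\cyc(\pi_{k+1})$ by $1$ and joins the orbits of $\rho$
  and $z$. As $\tau$ fixes $\rho$, it replaces $\varphi$ by
  $\varphi\,(\rho\ z)$. So it preserves $\chi$ if $z$ and $\rho$ are in
  the same cycle of $\varphi$, and lowers $\chi$ by $2$ otherwise.
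  Because $\chi\leq 2$ on each orbit, the result is a constellation in
  exactly two cases.

  In the first case, the initial tuple is some $C\in\Con_k$ and
  $z=\varphi^j(\rho)$ with $1\leq j\leq r(C)$. The root face splits, and
  the part without $\rho$ has length $j$. We call the result
  $\alpha_{r(C)-j}(C)$.

  In the second case, the initial tuple has two orbits. They form a
  constellation $C\in\Con_k$ rooted at $\rho$ and an arbitrary
  constellation $C'$ rooted at $z$. The two root faces merge. We call
  the result $\beta(C,C')$.
\end{proof}

\section{Counting intervals by their ascents}
\label{sec_count}

Let $d=(d_1,d_2,\dots)$ be nonnegative integers with
$\sum_i i\,d_i=n\geq 1$. Put $f=\sum_i d_i$ and
\begin{equation}\label{formula}
  N_m(d)=(m+1)\,m^{f-1}\,\frac{(mn)!}{(mn-f+2)!}\,
  \prod_{i\geq 1}\frac{1}{d_i!}\binom{(m+1)i-1}{i-1}^{d_i}.
\end{equation}
Bousquet-M\'elou and Schaeffer \cite{BMS00} proved that $N_m(d)$ is the
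number of rooted planar $(m+1)$-constellations having $d_i$ faces of
length $i$ for every $i$.

\begin{theorem}\label{main1}
  For all $m,n\geq 1$, there is a bijection from the intervals $(P,Q)$
  of $\Gr_{m,n}$ to the $(m+1)$-constellations of size $n$. It sends the
  length of the first ascent of $Q$ to the length of the root face, and
  the multiset of lengths of the other ascents of $Q$ to that of the
  inner faces.

  In particular, there are $N_m(d)$ intervals in which $Q$ has $d_i$
  ascents of length $i$ for every $i$. Among them, exactly
  $\ell\,d_\ell\,N_m(d)/n$ have a first ascent of length $\ell$.
\end{theorem}

This proves Conjecture 6.1 of \cite{BMC24}. The case $m=1$ is the
theorem of \cite{BF26}.

\begin{proof}
  In this proof, all nodes have arity $M=m+1$. Theorem \ref{decomp}
  restricts to such words, since the insertions do not change arities.
  By \eqref{root}, the intervals of positive size in the posets
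  $\Gr_{m,n}$ are the pairs $\widehat K=(u_Mv,u_Mw)$ for
  $K=(v,w)\in\Int_M$. Note that $r(\widehat K)=r(K)+1$ and that $K$ and
  $\widehat K$ have the same inner ascents.

  Define $\Phi_k:\Int_k\to\Con_k$ for $0\leq k\leq M$ as follows. For
  $k=0$, both sets are singletons. For $k<M$, set
  \[
    \Phi_{k+1}(\alpha_h(I))=\alpha_h(\Phi_k(I)),\qquad
    \Phi_{k+1}(\beta(I,\widehat K))=\beta(\Phi_k(I),\Phi_M(K)).
  \]
  This is a recursion on the number of nodes and then on $k$. Indeed
  $I$ has at most as many nodes as the argument of $\Phi_{k+1}$, and $K$
  has strictly fewer.

  Compare Theorem \ref{decomp} and its two lemmas with Proposition
  \ref{decomp_con}. By the same induction, $\Phi_k$ is a well-defined
  bijection from intervals with $n-1$ nodes to elements of $\Con_k$ of
  size $n$, it preserves $r$, and it sends lengths of inner ascents to
  lengths of inner faces. The required bijection is
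  $\widehat K\mapsto\Phi_M(K)$.

  The first count now follows from \eqref{formula}. For the second,
  each constellation has $n!$ labellings by $\{1,\dots,n\}$. In a
  labelled tuple, $\ell d_\ell$ of the $n$ possible roots lie in a face
  of length $\ell$.
\end{proof}

For instance, the $54$ intervals of $\Gr_{2,3}$ split as $12+30+12$
according to whether the upper path has one, two or three ascents.

The whole family of formulas can be read inside the dexter order.

\begin{theorem}\label{main_dexter}
  Consider the intervals $[w,w']$ of $\Dyck_{mn}$ such that all pieces
  of $w'$ have size divisible by $m$. The number of those in which $w$
  has $d_i$ pieces of size $mi$ for every $i$ is $N_m(d)$.
\end{theorem}

\begin{proof}
  Replacing each up step by $m$ letters $1$ is an isomorphism from
  $\Gr_{m,n}$ onto the upper ideal of $\Gr_{1,mn}$ formed by the paths
  whose ascent lengths are multiples of $m$ \cite[Prop.~2.1]{BMC24}.
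  Apply Proposition \ref{anti}, Lemma \ref{pieces} and Theorem
  \ref{main1}.
\end{proof}

For $m=1$ there is no condition on $w'$, and $2$-constellations are
bipartite maps. Summing over $d$ gives back \eqref{tutte}.

\subsection{Refinement by the colours of vertices}

To see the vertices of constellations on intervals, one needs to match
the leaves of the lower word with those of the upper word.

Let $v$ be a tree with arbitrary arities, and regard all its letters as
distinct. A \defi{scheme} on $v$ is a way to run the following
procedure, which outputs a rearrangement of these letters. If $v$ is a
leaf, output it. If $v=u_aT_1\cdots T_a$, start from the word $u_a$ and
treat $T_1,\dots,T_a$ in this order:
\begin{itemize}
\item if $T_k$ is a leaf, append it at the end of the current word;
\item otherwise, run the procedure on $T_k$. Choose in the current word
  either the last node or one of the leaves that follow it, and insert
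  the output for $T_k$ immediately after this letter.
\end{itemize}
The chosen letter is the \defi{anchor} of the first node of $T_k$. A
scheme is determined by its anchors. Since insertions always happen to
the right of the last node, every node other than the first is
immediately preceded by its anchor in the final output.

\begin{lemma}\label{schemes}
  Taking the output is a bijection from the schemes on $v$ to the trees
  $w$ such that $v\preceq w$.
\end{lemma}

\begin{proof}
  By \eqref{root} and induction, it is enough to describe the words
  $w'\succeq v_1T$ for a forest $v_1$ and a tree $T$. If $T=0$, they are
  the words $w_10$ with $w_1\succeq v_1$, by (b). If $T\neq 0$, we claim
  that they are the words $w_1q\,0^e$ with $w_10^e\succeq v_1$ and
  $q\succeq T$, for a unique triple $(w_1,q,e)$.

  Let $i$ be the first node of $T$ and $N$ its number of leaves. Given
  $w'\succeq v_1T$, put $e=\delta_i$. The suffix of $w'$ starting at
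  node $i$ has $N+e$ leaves. Each of its nodes $l$ comes before its
  $N$-th leaf, because $\delta_l\geq\delta_i$. So this suffix is
  $q\,0^e$, where $q$ is similar to $T$ and starts with a node. The
  triple is clearly unique.

  For any word $w_1q\,0^e$ of this form similar to $v_1T$, the shifts
  are those of $(v_1,w_10^e)$, followed by those of $(T,q)$ increased by
  $e$. The claim now follows from (b).
\end{proof}

Let $(P,Q)$ be an interval of $\Gr_{m,n}$. Give a leaf of the tree $P0$
the \defi{colour} $k\in\{1,\dots,m+1\}$ if it is the $k$-th child of its
parent. Call it \defi{free} if it is not an anchor in the scheme whose
output is $Q0$.

\begin{theorem}\label{main_col}
  Let $m,n\geq 1$. Fix integers $\ell,b_1,\dots,b_{m+1}$ and a multiset
  $\lambda$. The following sets have the same cardinality:
  \begin{itemize}
  \item the intervals $(P,Q)$ of $\Gr_{m,n}$ with $b_k$ free leaves of
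    colour $k$ for every $k$, in which $Q$ has first ascent of length
    $\ell$ and inner ascents of lengths $\lambda$;
  \item the $(m+1)$-constellations of size $n$ with $b_k$ vertices of
    colour $k$ for every $k$, root face of length $\ell$ and inner faces
    of lengths $\lambda$.
  \end{itemize}
\end{theorem}

\begin{proof}
  Put $M=m+1$. Let $A$ and $B$ be the generating series of these
  intervals and constellations, with weight
  $t^nx^\ell\prod_{j\in\lambda}y_j\prod_kc_k^{b_k}$. If there are $f$
  ascents, then $f-1$ of the $mn+1$ leaves are anchors, so
  $\sum_k b_k=mn+2-f$. The same relation holds for a constellation with
  $f$ faces, since $\chi=2$. It is therefore enough to prove $A=B$ when
  $c_M=1$.

  Let $G_k$ be the generating series of $\Con_k$, divided by
  $t\,x\,c_{k+1}\cdots c_M$. Then $G_0=1$, and Proposition
  \ref{decomp_con} gives $G_{k+1}=(c_{k+1}+\Omega+B)G_k$. Hence
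  \begin{equation}\label{eqB}
    B=t\,x\,\Bigl(\prod_{k=1}^M(c_k+\Omega+B)\Bigr)(1).
  \end{equation}
  Now let $c_M=1$ and specialise the variables $t_a$ by the polynomial
  identity
  \[
    \sum_{a\geq 1}t_a\,\xi^a=t\prod_{k=1}^M(\xi+c_k-1),
  \]
  whose right side has no constant term. Then \eqref{eqX} becomes
  \eqref{eqB}. This equation has a unique solution in power series in
  $t$, so $X=B$.

  On the other hand, $t_a=t\sum_K\prod_{k\in K}(c_k-1)$, where $K$ runs
  over the subsets of $\{1,\dots,M-1\}$ with $M-a$ elements. By Lemma
  \ref{schemes}, $X$ therefore counts schemes on trees in which every
  node carries such a subset $K$. Complete each node to arity $M$ by
  adding marked leaves as its children in the positions $K$, and keep
  the same anchors.

  This is a bijection onto the schemes on trees with all arities $M$,
  equipped with a set of marked free leaves of colours less than $M$.
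  Indeed, erasing the marked leaves commutes with every step of the
  procedure, and an unmarked letter is an allowed anchor before the
  erasure if and only if it is one afterwards. Ascents are preserved,
  because a node begins an inner ascent exactly when its anchor is a
  leaf.

  A marked leaf of colour $k$ has weight $c_k-1$. Summing over the sets
  of marked leaves gives each free leaf of colour $k$ the weight $c_k$.
  Thus $X=A$.
\end{proof}

\begin{remark}
  On the intervals of $\Gr_{m,n}$, the joint distribution of
  $(b_1,\dots,b_{m+1},f)$ is symmetric in its $m+2$ entries. Indeed, in
  the tuple $(\pi_1,\dots,\pi_M,\varphi^{-1})$, replacing two
  consecutive entries $(g,h)$ by $(ghg^{-1},g)$ preserves the product
  and the generated group, and exchanges two numbers of cycles.
\end{remark}

\section{Principal upper ideals and modern intervals}
\label{sec_modern}

A Tamari interval $[S,T]$ of binary trees is \defi{modern} if there is
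no $i$ such that vertex $i$ has a non-trivial right subtree in $S$ and a
non-trivial left subtree in $T$. In the language of \cite{Rog18}, its
interval-poset has no relations $h\lhd i$ and $j\lhd i$ with $h<i<j$.
Bijections relating these intervals to planar maps are given in
\cite{Fan21,FFN25}.

The bijection $\kappa$ of \cite[\S 6.1]{Cha20} can be stated as follows.
The empty path is sent to the trivial tree $\circ$. For Dyck paths $A$
and $B$, the tree $\kappa(A\,1B0)$ is obtained from $\kappa(B)$ by
replacing its rightmost leaf by $(\kappa(A),\circ)$.

\begin{theorem}\label{main2}
  For every Dyck path $w$, the dexter intervals with minimum $w$ are in
  bijection with the modern Tamari intervals with minimum $\kappa(w)$.
\end{theorem}

This is the conjecture at the end of \cite[\S 6.1]{Cha20}. The proof
compares two families that are built by the same rule.

Consider a set whose elements $I$ are labelled by Dyck paths $\lab(I)$.
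Let us say that it has \defi{property $(\star)$} if exactly one element
has the empty label, and the other elements $I$ are in bijection with
the triples $(I_1,I_2,e)$ such that
\begin{itemize}
\item $I_1$ and $I_2$ are in the set, and $0\leq e\leq r(\lab(I_1))$;
\item $e=r(\lab(I_1))$ if $\lab(I_2)$ is not empty,
\end{itemize}
in such a way that $\lab(I)$ is obtained by inserting $1\lab(I_2)\,0$
after the first $e$ letters of $\lab(I_1)$. By induction on the size of
the label, two sets with this property are related by a bijection that
preserves labels.

\begin{lemma}\label{star_greedy}
  The set of intervals $(P,Q)$ of all the posets $\Gr_{1,n}$ for
  $n\geq 0$, labelled by $Q$, has property $(\star)$.
\end{lemma}

\begin{proof}
  With all arities equal to $2$, this set is $\Int_1$, the empty label
  being carried by $(0,0)$. By \eqref{root} and Theorem \ref{decomp},
  every other element is obtained in exactly one way by prefixing the
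  letter $1$ to some $\alpha_e(I_1)$, or to some $\beta(I_1,I_2)$ with
  $I_2\neq(0,0)$. Set $I_2=(0,0)$ in the first case and $e=r(I_1)$ in
  the second. Write $\lab(I_1)=1^eW$. In both cases the new upper word
  is $1\,1^e\lab(I_2)\,0\,W\,0$, as required.
\end{proof}

Let $\rev(Q)$ be the Dyck path $Q$ read backwards, with $0$ and $1$
exchanged.

\begin{lemma}\label{star_modern}
  The set of all modern intervals $[\sigma(P),\sigma(Q)]$, labelled by
  $\rev(Q)$, has property $(\star)$.
\end{lemma}

\begin{proof}
  By (T4), a pair $(P,Q)$ of size $n$ gives a Tamari interval if and
  only if $\ell_j(P)\leq\ell_j(Q)$ for all $j$. By (T2), this interval
  is modern if and only if it has no \emph{obstruction}, meaning an
  index $j$ such that the $j$-th letter $1$ is followed by $1$ in $P$
  and preceded by $0$ in $Q$.

  For $n\geq 1$, write $P=P_1\,1P_20$ with Dyck paths $P_1,P_2$, and let
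  $i$ be the rank of the displayed $1$. The inequality
  $\ell_i(P)\leq\ell_i(Q)$ says that the subpath of $Q$ starting at its
  $i$-th letter $1$ contains all later letters $1$. Equivalently,
  \[
    Q=Q'\,1Q_20\,0^e,
  \]
  where $Q_2$ and $Q_1=Q'0^e$ are Dyck paths of the same sizes as $P_2$
  and $P_1$.

  Consider any pair of this form. For $j>i$, the numbers $\ell_j$ are
  those of $P_2$ and $Q_2$. For $j<i$, one has
  \[
    \ell_j(P)=\ell_j(P_1)\leq i-j,\qquad
    \ell_j(Q_1)=\min(\ell_j(Q),\,i-j).
  \]
  So $(P,Q)$ gives a Tamari interval if and only if $(P_1,Q_1)$ and
  $(P_2,Q_2)$ do.

  The obstructions $j\neq i$ are exactly those of the two smaller
  pairs. The index $i$ is not an obstruction if and only if $P_2$ is
  empty or $Q'$ does not end with $0$. The last condition means
  $e=r(\rev(Q_1))$, while in general $e$ can be any integer between $0$
  and this value. Finally $\rev(Q)=1^e\,1\rev(Q_2)\,0\,W$, where
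  $\rev(Q_1)=1^eW$.
\end{proof}

\begin{lemma}\label{kappa}
  The tree $\kappa(w)$ is the mirror image of
  $\sigma(\rev(\theta(w)))$.
\end{lemma}

\begin{proof}
  Write $\widetilde w=\rev(\theta(w))$. If $w=A\,1B0$, then
  $\widetilde w=1\widetilde A0\,\widetilde B$. By (T3), the tree
  $\sigma(\widetilde w)$ is obtained from $\sigma(\widetilde B)$ by
  replacing its leftmost leaf by $(\circ,\sigma(\widetilde A))$. This is
  the mirror image of the recursion for $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
  By Proposition \ref{anti}, dexter intervals with minimum $w$
  correspond to greedy intervals with maximum $\theta(w)$. By Lemmas
  \ref{star_greedy} and \ref{star_modern}, these correspond to modern
  intervals with maximum $\sigma(\rev(\theta(w)))$. The mirror symmetry
  exchanges the two ends of a Tamari interval as well as left and right
  subtrees, so it preserves the set of modern intervals. Lemma
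  \ref{kappa} concludes the proof.
\end{proof}

\section{About binary trees}
\label{sec_trees}

A binary tree is either the trivial tree $\circ$ or a pair $(S,T)$ of
binary trees. Its inner vertices are numbered in infix order: left
subtree, root, right subtree. The classical bijection $\sigma$ from Dyck
paths to binary trees (see \cite{BB09}) is given by
$\sigma(\varnothing)=\circ$ and
\[
  \sigma(A\,1B0)=(\sigma(A),\sigma(B)).
\]
Properties (T1) and (T3) below are immediate inductions on this
formula, and (T2) follows from (T1).
\begin{itemize}
\item[(T1)] Let $x=1B0$ be the subpath starting at the $i$-th letter $1$
  of $w$, and let $A$ be the longest Dyck factor ending just before $x$.
  The subtree of $\sigma(w)$ at vertex $i$ is $(\sigma(A),\sigma(B))$.
  Replacing the factor $Ax$ by a Dyck path $P$ replaces this subtree by
  $\sigma(P)$. Vertex $i$ is a left child, a right child or the root
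  according to whether $x$ is followed by $1$, by $0$ or by nothing.
\item[(T2)] Vertex $i$ has a non-trivial right subtree if and only if
  the $i$-th letter $1$ is followed by $1$. It has a non-trivial left
  subtree if and only if this letter is preceded by $0$.
\item[(T3)] For Dyck paths $A$ and $B$, the tree $\sigma(AB)$ is
  obtained from $\sigma(B)$ by replacing its leftmost leaf by
  $\sigma(A)$.
\end{itemize}

The Tamari order is generated by the rotations
$((R,S),T)\to(R,(S,T))$, and is reversed by the mirror symmetry. Let
$\ell_i(P)$ be the number of letters $1$ in the subpath starting at the
$i$-th letter $1$ of $P$. By (T1), $\ell_i(P)-1$ is the size of the right
subtree of vertex $i$. The description of the Tamari order by bracket
vectors \cite{HT72} (see also \cite[\S 2]{Rog18}) thus reads:
\begin{itemize}
\item[(T4)] For Dyck paths $P$ and $Q$ of the same size,
  $\sigma(P)\leq\sigma(Q)$ in the Tamari order if and only if
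  $\ell_i(P)\leq\ell_i(Q)$ for all $i$.
\end{itemize}

\end{document}
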